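\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Explicit completions of affine spaces]{Explicit completions of affine spaces\\ into Mori fiber spaces}
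\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz, Kishimoto and Palka used the Minimal Model Program to complete affine spaces into Mori fiber spaces over the projective line with prescribed hypersurfaces, ordinary or weighted, as fibers. We give a short proof of their two main theorems, in which the completion is defined by two equations.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are defined over $\C$. A \emph{Mori fiber completion} of $\A^n$ is a Mori fiber space whose total space, projective with $\Q$-factorial terminal singularities, contains $\A^n$ as an open subset. Over a point, the search for such completions goes back to a problem of Hirzebruch \cite[Problem 27]{Hir54}. Over $\P^1$, one may ask how much of the rationality of the total space is inherited by the fibers. Dubouloz, Kishimoto and Palka showed that a large class of hypersurfaces occurs \cite[Theorem 1.1]{DKP22}. Below, $\langle F,dH\rangle$ denotes the pencil spanned by two distinct divisors $F$ and $dH$.

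\begin{thm}\label{thm:Pn}
Let $n\geq 2$, let $H\subseteq\P^n$ be a hyperplane and let $F\subseteq \P^n$ be an integral hypersurface of degree $d\leq n$. Suppose that $F\cap H$ is irreducible and that $F$ is smooth along it. Then $\A^n\cong\P^n\setminus H$ has a Mori fiber completion $\pi\colon V\to\P^1$ such that each member of $\langle F,dH\rangle$ different from $dH$ is a fiber of $\pi$.
\end{thm}

For $n=4$ this includes smooth cubic and quartic threefolds, which are not rational \cite{CG72,IM71}. Their second main result \cite[Theorem 1.4]{DKP22} is a weighted version. They use it to produce completions of $\A^4$ with birationally rigid fibers and with fibers which are not stably rational.

\begin{thm}\label{thm:weighted}
Let $n\geq4$ and let $\P=\P(1,a_1,\ldots,a_n)$, where the hyperplane $H=\P(a_1,\ldots,a_n)$ is well-formed. Let $F\neq H$ be a quasi-smooth terminal hypersurface in $\P$ of degree $d\leq a_1+\cdots+a_n$. Then $\A^n\cong\P\setminus H$ has a Mori fiber completion $\pi\colon V\to\P^1$ such that each member of $\langle F,dH\rangle$ different from $dH$ is a fiber of $\pi$.
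\end{thm}

The proofs in \cite{DKP22} start from the graph of the pencil, pass to a $\Q$-factorial terminalization and run a relative Minimal Model Program, using \cite{BCHM}. To see that these steps leave $\A^n$ and the members of the pencil unchanged, they use inversion of adjunction, deformation results for terminal and for $\Q$-factorial singularities, and Lefschetz theorems. Dimension three is treated separately, by means of earlier work of Dubouloz and Kishimoto \cite{DK17}. That work and its continuation with Nagaoka \cite{DKN24} also obtain completions from pencils by running the program.

We prove both theorems without any of these tools, by writing $V$ down. Theorem \ref{thm:Pn} needs only Serre's normality criterion and the definition of discrepancies. For Theorem \ref{thm:weighted} we also use standard facts on finite quotients, notably the Reid--Tai criterion. The general result \cite[Theorem 5.9]{DKP22} on other ambient Fano varieties is not considered here. Our proof describes the fiber at infinity as well.

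\begin{cor}\label{cor:explicit}
In the setting of either theorem, assume that $n\geq3$ and $d\geq2$, and write $H=\{x_0=0\}$ and $F=\{f=0\}$. Let $z$ be a new variable of weight one. Then one can take
\begin{equation}\label{eq:V}
V=\{\,f=zx_0^{d-1},\ \ tz=sx_0\,\}\subseteq \P(1,a_1,\ldots,a_n,1)_{[x_0:\cdots:x_n:z]}\times\P^1_{[s:t]},
\end{equation}
with $\pi$ the second projection and with all $a_j=1$ in the case of $\P^n$. The complement of $\A^n$ in $V$ is the union of $(F\cap H)\times\P^1$ and of the fiber $\{t=0\}$, which is the cone over $F\cap H$.
\end{cor}

The idea is to start from the graph of the polynomial $\varphi=f/x_0^d$ in $\A^{n+1}$. Its projective closure is the hypersurface $f=zx_0^{d-1}$, on which $\varphi=z/x_0$ defines a pencil of hyperplane sections, and $V$ is the graph of that pencil. The boundary of $\A^n$ in $V$ has just two components, which gives every property of a Mori fiber space except terminality. For terminality we compare the poles of the volume form of $\A^n$ on $V$ and on $\P$. This bounds the discrepancies of $V$ from below by those of the pair $(\P,F)$.

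Several ingredients have precedents. The model \eqref{eq:V} is obtained from the graph $tf=sx_0^d$ of the original pencil by putting $x_0=tz$ in the chart $s=1$ and dividing by $t$. This is an elementary transformation of the kind used by Corti \cite{Cor96} and Koll\'ar \cite{Kol97} to improve degenerate fibers; see \cite{AFK22} for weighted hypersurfaces. Reading $\Q$-factoriality or the Picard rank from boundary generators of the class group appears in \cite[\S 6.3]{DKP22} and \cite[\S 1.3]{DKN24}. Lemmas \ref{lem:smooth} and \ref{lem:quotient} are standard discrepancy computations, which we include in full. What is new, as far as we know, is that this single transformation already yields a Mori fiber space, together with the proof of this fact through Lemma \ref{lem:comparison}.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:model} we study the variety \eqref{eq:V}, and in Section \ref{sec:proofs} we deduce the results stated above. A reader interested only in Theorem \ref{thm:Pn} may set all weights equal to $1$ and omit Section \ref{ssec:weighted}.

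\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Discrepancies and Mori fiber spaces}

Let $X$ be a normal $\Q$-factorial variety of dimension $n$. A \emph{divisorial valuation} over $X$ is a valuation $v=\ord_D$, where $D$ is a prime divisor on a normal variety with a birational morphism to $X$. Its \emph{center} is the closure of the image of $D$. For a divisor $B$ on $X$, let $v(B)$ be the coefficient of $D$ in the pullback of $B$. The \emph{log discrepancy} of $v$ is
\begin{equation}\label{eq:A}
A_X(v)=1+\ord_D(\omega)-v(\Div_X\omega),
\end{equation}
where $\omega$ is any nonzero rational $n$-form. The variety $X$ is \emph{terminal} if $A_X(v)>1$ whenever the center of $v$ has codimension at least $2$. Smooth varieties are terminal.

A surjective morphism $\pi\colon V\to\P^1$ with connected fibers of positive dimension is a \emph{Mori fiber space} if $V$ is projective, $\Q$-factorial and terminal, $\rho(V)=2$, and $-K_V$ is $\pi$-ample.

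\begin{lem}[Discrepancies at smooth points]\label{lem:smooth}
Let $v$ be a divisorial valuation with center $Z\subseteq X$.
\begin{enumerate}[(a)]
\item If $u_1,\ldots,u_n$ are local coordinates at a smooth point of $X$ lying on $Z$, then $A_X(v)\geq\sum_k v(u_k)$.
\item If $Z$ lies on a prime divisor $B$, and $X$ and $B$ are smooth at a general point of $Z$, then $A_X(v)-v(B)\geq\codim_X Z-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\tau$ be a local equation of $D$. Each $du_k/u_k-v(u_k)\,d\tau/\tau$ is regular at the generic point of $D$, so $\bigwedge_k du_k/u_k$ has at most a simple pole along $D$. Now use \eqref{eq:A} with $\omega=\bigwedge_k du_k$.

(b) At a general point of $Z$ choose coordinates with $B=\{u_1=0\}$ and $Z=\{u_1=\cdots=u_c=0\}$. Then $v(u_k)\geq1$ for $k\leq c$, and (a) applies.
\end{proof}

\subsection{Weighted projective spaces}\label{ssec:wps}

Let $\P=\P(a_0,\ldots,a_n)$ with $a_0=1$ and with coordinates $x_0$ and $x=(x_1,\ldots,x_n)$. We always assume that $H=\{x_0=0\}$ is \emph{well-formed}, that is, any $n-1$ of $a_1,\ldots,a_n$ have greatest common divisor $1$. Equivalently,
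\begin{equation}\label{eq:wf}
\text{for every integer $\ell>1$, at least three of $a_0,\ldots,a_n$ are not divisible by $\ell$.}
\end{equation}
The variety $\P$ is normal and $\Q$-factorial, $H$ is an ample generator of $\Cl(\P)\cong\Z$, and $-K_\P\sim(a_0+\cdots+a_n)H$. The chart $\{x_j\neq0\}$ is the quotient of $\{x_j=1\}\cong\A^n$ by the group $\mu_{a_j}$ of $a_j$-th roots of unity, acting on $x_k$ with weight $a_k$. A hypersurface is \emph{quasi-smooth} if its affine cone is smooth away from the origin. See \cite{Dol82} for background.

The functions $\xi_j=x_j/x_0^{a_j}$ are coordinates on $\P\setminus H\cong\A^n$. From now on $\omega=d\xi_1\wedge\cdots\wedge d\xi_n$. For every divisorial valuation $v$ we have
\begin{equation}\label{eq:P}
\Div_\P\omega=-(a_0+\cdots+a_n)H,\qquad v(H)=\max\Big\{0,-\frac{v(\xi_1)}{a_1},\ldots,-\frac{v(\xi_n)}{a_n}\Big\}.
\end{equation}
The first equality holds because $\Div_\P\omega$ is a canonical divisor supported on $H$. The second holds because, for a common multiple $m$ of the weights, the invertible sheaf $\cO_\P(mH)$ is generated by $1$ and the $\xi_j^{m/a_j}$.

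\section{An explicit model of the pencil}\label{sec:model}

\begin{nota}\label{nota}
Let $\P$ and $H$ be as in Section \ref{ssec:wps}, with $n\geq3$. Let $F=\{f=0\}$ be a hypersurface of degree $d$, where $2\leq d\leq a_1+\cdots+a_n$. Throughout this section we assume that
\[
\text{the polynomial } f_0(x)=f(0,x) \text{ is irreducible.}
\]
Put $S=F\cap H$, $\varphi=f/x_0^d$ and $r=a_0+\cdots+a_n-d\geq1$. Let $\pi\colon V\to\P^1$ be given by \eqref{eq:V}, and consider the following subschemes of $V$:
\[
U=\{x_0\neq0\},\qquad E=\{x_0=z=0\},\qquad C=\{t=0\}.
\]
Let $o=([0:0:1],[1:0])$ be the only point of $V$ with $x_0=0$ and $x=0$, and let $q\colon V\setminus\{o\}\to\P$ be the projection to $[x_0:x]$.
\end{nota}

\subsection{Fibers, boundary and canonical divisor}

Eliminating $z$ over the chart $t=1$, and $x_0$ over the chart $s=1$, we see that $V$ is covered by the hypersurfaces
\begin{equation}\label{eq:charts}
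\{f(x_0,x)=sx_0^d\}\subseteq\P_{[x_0:x]}\times\A^1_s
\quad\text{and}\quad
\{f(tz,x)=t^{d-1}z^d\}\subseteq\P_{[z:x]}\times\A^1_t.
\end{equation}
Thus the fibers of $\pi$ over $\{t\neq0\}$ are exactly the members of $\langle F,dH\rangle$ other than $dH$. The remaining fiber $C=\{f_0(x)=0\}\subseteq\P_{[z:x]}$ is the cone over $S$ with vertex $o$. The map $q$ identifies $U$ with $\P\setminus H\cong\A^n$, and on $U$ we have $s/t=z/x_0=\varphi$. The complement of $U$ is $E\cup C$, where $E\cong S\times\P^1$ and $C$ are integral of dimension $n-1$.

\begin{prop}[Geometry of the model]\label{prop:model}
In the setting of Notation \ref{nota}:
\begin{enumerate}[(a)]
\item A general point of $S$ has an open neighborhood $N\subseteq\P$ such that $N$, $F\cap N$ and $q^{-1}(N)$ are smooth.
\item $V$ is a normal projective variety. The pullback to $V$ of the hyperplane $\{x_0=0\}$ of $\P(a_0,\ldots,a_n,1)$ is $E+C$, and $\Div_V\omega=-r(E+C)-C$.
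\item $V$ is $\Q$-factorial, $\rho(V)=2$, the fibers of $\pi$ are connected, and $-K_V$ is $\pi$-ample.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $p\in S$ be general. Since $S$ has codimension $2$, by \eqref{eq:wf} the weights of the coordinates not vanishing at $p$ have greatest common divisor $1$. Choose a Laurent monomial $M$ of degree $1$ in these coordinates, and put
\[
u=x_0/M,\qquad w=f/M^d,\qquad y=z/M.
\]
Setting $M=1$ trivializes the affine cone over $\P$ near $p$, so $\P$ is smooth at $p$. As $f_0$ is reduced, $du$ and $dw$ are independent at $p$. Complete $u,w$ to local coordinates $u,w,u_3,\ldots,u_n$ on a small neighborhood $N$ of $p$. The hypersurface $Y=\{w=yu^{d-1}\}\subseteq N\times\A^1_y$ is smooth, with local coordinates $u,y,u_3,\ldots,u_n$. By \eqref{eq:V},
\[
q^{-1}(N)=\{ty=su\}\subseteq Y\times\P^1
\]
is the blow-up of $Y$ along $\{u=y=0\}$, so it is smooth. On this open set $E$ is the exceptional divisor and $C$ is the proper transform of $\{u=0\}$.

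(b) By \eqref{eq:charts}, $V$ is locally the quotient of an affine hypersurface by a finite cyclic group, trivial if $\P=\P^n$. Finite quotients preserve the Cohen--Macaulay property in characteristic zero \cite[Proposition 13]{HE71}, so $V$ is Cohen--Macaulay of pure dimension $n$. In particular $U$ is dense. The smooth open set $U\cup q^{-1}(N)$ meets both $E$ and $C$, so its complement has codimension at least $2$. By Serre's criterion $V$ is normal.

The two divisors to be computed are supported on $E\cup C$, so we may work in $q^{-1}(N)$. There $\Div u=E+C$, which is the first claim. By \eqref{eq:P}, on $Y$ the form $\omega$ equals, up to a unit,
\[
u^{-d-r}\,du\wedge dw\wedge du_3\wedge\cdots\wedge du_n=u^{-r-1}\,du\wedge dy\wedge du_3\wedge\cdots\wedge du_n.
\]
After the blow-up its divisor is $-(r+1)(E+C)+E=-r(E+C)-C$.

(c) Since $\Cl(\A^n)=0$, the group $\Cl(V)$ is generated by $C$ and $E+C$. The first is a fiber of $\pi$, hence Cartier. The second is $\Q$-Cartier and $\pi$-ample by (b). So $V$ is $\Q$-factorial of Picard rank $2$, and $-K_V=r(E+C)+C$ is $\pi$-ample because $r\geq1$. The fibers are hypersurfaces in $\P$, hence connected.
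\end{proof}

\subsection{Singularities of the model}

We identify the function fields of $V$ and $\P$ by means of $q$.

\begin{lem}[Comparison of discrepancies]\label{lem:comparison}
For every divisorial valuation $v$ we have
\begin{equation}\label{eq:key}
A_V(v)\ \geq\ A_\P(v)-v(F)+\max\{0,\,v(C)-v(H)\}.
\end{equation}
The last term is positive if the center of $v$ on $V$ is $o$.
\end{lem}

\begin{proof}
By \eqref{eq:A}, \eqref{eq:P} and Proposition \ref{prop:model}(b),
\[
A_V(v)-A_\P(v)=\big(v(C)-d\,v(H)\big)+r\big(v(E+C)-v(H)\big).
\]
Since $\pi$ extends $\varphi$ and $C$ is its fiber at infinity,
\begin{equation}\label{eq:vC}
v(C)=\max\{0,-v(\varphi)\}=\max\{0,\,d\,v(H)-v(F)\}.
\end{equation}
So the first bracket is at least $-v(F)$. As $E+C$ is the pullback of $\{x_0=0\}$, the number $v(E+C)$ is given by the maximum in \eqref{eq:P} with one more entry, namely $-v(z/x_0)=-v(\varphi)$. Hence $v(E+C)=\max\{v(H),v(C)\}$, and \eqref{eq:key} follows from $r\geq1$.

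If the center is $o$, then $v$ is positive on $x_0/z=1/\varphi$ and on each $x_j/z^{a_j}=\xi_j/\varphi^{a_j}$. By \eqref{eq:P} this means that $-v(\varphi)>v(H)$.
\end{proof}

\begin{prop}[A criterion for terminality]\label{prop:terminal}
Assume that every divisorial valuation $v$, with center $Z$ on $\P$, satisfies:
\begin{enumerate}
\item[$(\mathbf T_H)$] if $Z\subsetneq H$, then $A_\P(v)-v(H)>0$;
\item[$(\mathbf T_F)$] if $Z\subsetneq S$, then $A_\P(v)-v(F)>1$.
\end{enumerate}
Then $V$ is terminal. Consequently, $\pi\colon V\to\P^1$ is a Mori fiber completion of $\A^n$ whose fibers are $C$ and the members of $\langle F,dH\rangle$ other than $dH$.
\end{prop}

\begin{proof}
It suffices to show that $A_V(v)>1$ when the center of $v$ on $V$ lies in the singular locus. Since $U$ is smooth, the center $Z$ of such a $v$ on $\P$ lies in $H$. There are three cases.

If $Z\subsetneq S$, then $A_V(v)>1$ by \eqref{eq:key} and $(\mathbf T_F)$.

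If $Z=S$, then the center on $V$ is $o$, for otherwise it would meet the smooth open set $q^{-1}(N)$ of Proposition \ref{prop:model}(a). Lemmas \ref{lem:comparison} and \ref{lem:smooth}(b) give $A_V(v)>A_\P(v)-v(F)\geq1$.

If $Z\nsubseteq S$, then $v(F)=0$, so the integer $v(C)$ equals $d\,v(H)>0$ by \eqref{eq:vC}. By \eqref{eq:key},
\[
A_V(v)\geq \big(A_\P(v)-v(H)\big)+v(C).
\]
The right-hand side equals $d\geq2$ if $Z=H$, and it exceeds $1$ by $(\mathbf T_H)$ otherwise.

The last assertion now follows from Proposition \ref{prop:model} and \eqref{eq:charts}.
\end{proof}

\section{Mori fiber completions of affine spaces}\label{sec:proofs}

It remains to check that $f_0$ is irreducible and that $(\mathbf T_H)$ and $(\mathbf T_F)$ hold. For $d\geq2$ write $f\equiv f_0(x)+x_0f_1(x)$ modulo $x_0^2$. Here $f_1$ is zero or homogeneous of degree $d-1>0$. Differentiating, we see that
\begin{equation}\label{eq:sing}
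\text{if $f_0=gh$, then the affine cone over $F$ is singular along $\{x_0=g=h=f_1=0\}$.}
\end{equation}

\subsection{Pencils on projective spaces}

\begin{proof}[Proof of Theorem \ref{thm:Pn}]
If $d=1$, take $V=\P^{n-1}\times\P^1$. If $n=d=2$, then $F$ is a smooth conic tangent to $H$, say $f=x_0x_2-x_1^2$. All members other than $2H$ are then smooth conics, and $(\xi_1,\varphi)$ embeds $\A^2$ as an open subset of $V=\P^1\times\P^1$.

Let $n\geq3$ and $d\geq2$. Since $F\cap H$ is irreducible, $f_0=g^k$ for an irreducible form $g$. If $k\geq2$, then by \eqref{eq:sing} $F$ is singular along $\{x_0=g=f_1=0\}\subseteq F\cap H$. This set is nonempty because $n\geq3$, contrary to the assumption. So $f_0$ is irreducible. As $H$ is smooth and $F$ is smooth along $S$, Lemma \ref{lem:smooth}(b) gives $(\mathbf T_H)$ and $(\mathbf T_F)$. We conclude by Proposition \ref{prop:terminal}.
\end{proof}

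\begin{example}[A completion of $\A^4$ fibered in quartic threefolds]
Let $f=x_0^4+\cdots+x_4^4$. Here $S$ is smooth, so the proof of Proposition \ref{prop:model}(a) applies at each of its points, and $V\setminus\{o\}$ is smooth. Near $o$ the variety $V$ is the hypersurface $x_1^4+\cdots+x_4^4=t^3(1-t)$ in $\A^5$. A general fiber of $\pi$ is isomorphic to the Fermat quartic threefold, so it is not rational \cite{IM71}.
\end{example}

\subsection{Pencils of weighted hypersurfaces}\label{ssec:weighted}

We use one direction of the Reid--Tai criterion. It is \cite[(4.11)]{Rei87}, applied to the linearized action of the stabilizer of a point.

\begin{lem}[Reid--Tai criterion]\label{lem:RT}
Let a finite cyclic group $G$ act on a smooth affine variety $W$, with every $\gamma\neq1$ having fixed locus of codimension at least $2$. Assume that $W/G$ is terminal. If $\gamma\neq1$ fixes a point $p$ and acts on the cotangent space at $p$ with eigenvalues $\exp(2\pi i\alpha_k)$, where $0\leq\alpha_k<1$, then $\sum_k\alpha_k>1$.
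\end{lem}

The next lemma takes the place of Lemma \ref{lem:smooth}(b). Its first step is the usual comparison of discrepancies under a finite cover, cf.\ \cite[Proposition 5.20]{KM98}.

\begin{lem}[Discrepancies along quasi-smooth hypersurfaces]\label{lem:quotient}
Let $\P$ be as in Section \ref{ssec:wps}, let $B=\{b=0\}\subseteq\P$ be a quasi-smooth hypersurface, and let $v$ be a divisorial valuation with center $Z\subsetneq B$. Then:
\begin{enumerate}[(a)]
\item $A_\P(v)-v(B)>0$.
\item If $B$ is terminal and $\codim_\P Z\geq3$, then $A_\P(v)-v(B)>1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a chart $\{x_j\neq0\}=\A^n/G$ meeting $Z$, where $G=\mu_{a_j}$. By \eqref{eq:wf} the fixed locus of each $\gamma\neq1$ in $G$ has codimension at least $3$ in $\A^n$. So the quotient map is \'etale in codimension one, and the pullback of $B$ is $\wt B=\{b=0\}\subseteq\A^n$. This hypersurface is smooth, by quasi-smoothness and Euler's formula.

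Let $\wt v$ be a divisorial valuation over $\A^n$ which restricts to $e\,v$, where $e$ is the ramification index. Its center $\wt Z$ has the same dimension as $Z$. The ramification formula $1+\ord_{\wt v}\omega=e(1+\ord_v\omega)$ gives
\begin{equation}\label{eq:cover}
e\big(A_\P(v)-v(B)\big)=A_{\A^n}(\wt v)-\wt v(\wt B).
\end{equation}
By Lemma \ref{lem:smooth}(b) the right-hand side is at least $\codim_\P Z-1$. This proves (a), and also (b) if $e=1$.

To prove (b) for $e>1$, consider the inertia group of $\wt v$ in $G$. It has order $e$, acts trivially on the residue field of $\wt v$, and acts faithfully on the class of a uniformizer modulo its square \cite[I.7, IV.2]{Ser79}. So it fixes $\wt Z$ pointwise, and it has a generator $\gamma$ such that
\[
\gamma^*u=\exp\big(2\pi i\,\wt v(u)/e\big)\,u\qquad\text{for every eigenfunction $u$ of $\gamma$.}
\]
Pick $p\in\wt Z$. Complete $u_1=b$ to local coordinates at $p$ by choosing $u_2,\ldots,u_n$ among the functions $x_k-x_k(p)$. These are eigenfunctions of $\gamma$, because $\gamma$ is diagonal and fixes $p$, and they restrict to local coordinates on $\wt B$. Fixed loci have codimension at least $2$ in $\wt B$, and $\wt B/G$ is open in $B$, hence terminal. By Lemma \ref{lem:RT}, the fractional parts of the non-negative numbers $\wt v(u_k)/e$, $k\geq2$, have sum greater than $1$. Lemma \ref{lem:smooth}(a) now gives
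\[
A_{\A^n}(\wt v)-\wt v(\wt B)\geq \wt v(u_2)+\cdots+\wt v(u_n)>e,
\]
and (b) follows from \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
If $d=1$, we may assume that $a_1=1$ and $f=x_1$. Every member other than $H$ is then isomorphic to $F\cong\P(1,a_2,\ldots,a_n)$. This is a $\Q$-factorial terminal Fano variety of Picard rank one containing $\A^{n-1}$, so we can take $V=F\times\P^1$.

Let $d\geq2$. If $f_0$ is zero or reducible, then $f_0=gh$ with $g$ and $h$ vanishing at the origin. By \eqref{eq:sing} the affine cone over $F$ is then singular along a set of dimension at least $n-3\geq1$, which contradicts quasi-smoothness. So $f_0$ is irreducible. Lemma \ref{lem:quotient}(a) for $B=H$ gives $(\mathbf T_H)$, and Lemma \ref{lem:quotient}(b) for $B=F$ gives $(\mathbf T_F)$. We conclude by Proposition \ref{prop:terminal}.
\end{proof}

For $n\geq3$ and $d\geq2$ both proofs produce the variety \eqref{eq:V}, with boundary $E\cup C$. This proves Corollary \ref{cor:explicit}.

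\end{document}
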